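\documentclass[12pt]{iopart}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Exact rapidity windows and local strangeness saturation at SPS and RHIC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hadron ratios in full phase space do not depend on the motion of the emitting
clusters, but they carry no local information. Ratios at mid-rapidity are biased
by mass-dependent smearing. We show that both defects are avoided if each hadron
is counted with the weight $m^2E/[2(m^2+p_z^2)^{3/2}]$. For isotropically
decaying clusters the weighted yields are exactly the multiplicities of the
central clusters, selected by one window common to all species. This holds for
any flow, temperatures, cluster charges and decay chains. We classify all weights
with this property: no rapidity cut is among them, and the one above has the best
resolution. The method is applied to published spectra. With stated assumptions
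on the temperature and the pion density, the central region of Pb--Pb collisions
at 158 $A$ GeV has $\langle\gamma_S^2\rangle\le 0.76\pm0.06$, so that strangeness
is undersaturated locally as well as globally. At top RHIC energy the central and
the full phase space kaon to pion ratios agree within about 10\%.
\end{abstract}

\section{Introduction}

The statistical model condenses the hadron abundances measured in heavy ion
collisions into a temperature $T$, a baryon-chemical potential $\mu_B$ and a
strangeness saturation factor $\gamma_S$. It can do so without a dynamical model
because multiplicities are Lorentz invariant. Ratios of $4\pi$ yields therefore
do not depend on the velocities of the emitting clusters, and the same is true of
ratios of rapidity densities if the source is boost invariant \cite{cley,heinz}.

Becattini \cite{src} obtained $\gamma_S=0.789\pm0.052$ and $0.822\pm0.058$ from
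$4\pi$ yields in Pb--Pb collisions at 158 and 40 $A$ GeV, but $\gamma_S\simeq1$
from mid-rapidity yields at SPS and RHIC. He concluded that strangeness is not in
global equilibrium, and left three questions open. Can yields from a limited
window be used soundly? Is the central region at SPS in equilibrium, or does it
only appear so because of the way charges are distributed among clusters? Does
the saturation seen at RHIC persist in full phase space?

The dependence of fits on the window had been seen in transport calculations
\cite{rqmd}. It was later confirmed on NA49 data and attributed to the larger
thermal rapidity spread of light particles \cite{bgkms,stock,bm08}. Mid-rapidity
fits remain in standard use \cite{abrs}. Analyses that correct for the smearing
do so by modelling the source, with a Gaussian distribution of fireballs
\cite{bcs}, a parametrised freeze-out surface \cite{bb}, or longitudinal profiles
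tested against hydrodynamics \cite{du,gao}. Their local parameters depend on the
profiles and emission spectra assumed. An exact cancellation is known for equal
cuts in rapidity and transverse mass, but only for a static source without
resonance decays \cite{sh}.

In this paper we construct local yields that need neither boost invariance nor a
model of the flow or of the spectra, and we prove that the construction is
optimal. The mathematical ingredient is classical: it is the mean value property
of harmonic functions on the hyperbolic space of four-velocities
\cite{helgason,stoll}. We do not know of an earlier use of it for hadron
abundances. The closest idea is the weight function method of collider physics
\cite{kawabata}. There a known decay spectrum is used to remove the dependence on
the parent's velocity, whereas here that dependence is kept and the spectrum is
removed. We then examine Pb--Pb collisions at 40, 80 and 158 $A$ GeV and Au--Au
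collisions at $\sqrt{s_{NN}}=200$ GeV. All numbers follow by elementary
arithmetic from published tables; no new fit has been made.

\section{Multiplicities in an exact window}

A particle of mass $m$ has four-velocity $v=p/m$, rapidity $y$ and transverse
Lorentz factor $x=m_T/m\ge1$. The same variables describe a cluster with
four-velocity $u$. We define the window centred at rapidity $Y$ by
\begin{equation}\label{h}
h_Y(v)=h(y-Y,x),\qquad h(y,x)=\frac{x\cosh y}{2\,(1+x^2\sinh^2y)^{3/2}} .
\end{equation}
For $Y=0$ this equals $m^2E/[2(m^2+p_z^2)^{3/2}]$. It has unit area at every $x$,
since
\begin{equation}\label{G}
\int_{-t}^{t}\rmd y\,h(y,x)=G(x\sinh t),\qquad G(s)=\frac{s}{\sqrt{1+s^2}} .
\end{equation}
The weighted yield of species $i$ is the measurable quantity
$N_i^h(Y)=\int h_Y\,\rmd N_i$. Sums over clusters are understood to be averaged
over events.

\begin{theorem}
Let cluster $c$ have four-velocity $u_c$ and emit on average $N_{i,c}$ hadrons of
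species $i$, with an inclusive spectrum that is isotropic in its rest frame and
otherwise arbitrary. Then
\begin{equation}\label{main}
N_i^h(Y)=\sum_c h_Y(u_c)\,N_{i,c},\qquad
\int\rmd Y\,N_i^h(Y)=\sum_c N_{i,c}.
\end{equation}
\end{theorem}

\noindent{\it Proof.} Let $k$ be a future-directed null vector. In the rest frame
of the cluster write $k=(k\cdot u)(1,{\bf n})$ and
$v=(\cosh\chi,\sinh\chi\;{\bf e})$, with unit vectors ${\bf n}$ and ${\bf e}$.
Put $\xi={\bf e}\cdot{\bf n}$. The average over ${\bf e}$ at fixed $\chi$ is
\begin{equation}\label{mv}
\left\langle\frac1{(k\cdot v)^2}\right\rangle
=\frac1{(k\cdot u)^2}\,\frac12\int_{-1}^1
\frac{\rmd\xi}{(\cosh\chi-\xi\sinh\chi)^2}=\frac1{(k\cdot u)^2}.
\end{equation}
The result does not depend on $\chi$, so it holds for every isotropic spectrum.
Now take $k_\psi=(\cosh Y,\cos\psi,\sin\psi,\sinh Y)$. Up to a shift of $\psi$,
$k_\psi\cdot v=a-b\cos\psi$ with $a=x\cosh(y-Y)$ and $b=\sqrt{x^2-1}$. Hence
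\begin{equation}\label{ring}
\frac12\int_0^{2\pi}\frac{\rmd\psi}{2\pi}\,\frac1{(k_\psi\cdot v)^2}
=\frac{a}{2(a^2-b^2)^{3/2}}=h_Y(v).
\end{equation}
Integrating (\ref{mv}) over $\psi$ gives $\langle h_Y(v)\rangle=h_Y(u)$, which is
the first identity. The second follows from (\ref{G}). \hfill$\Box$
\medskip

The factor $h_Y(u_c)$ is positive and is the same for all species. The weighted
yields are thus the $4\pi$ yields of the same set of clusters, each counted
according to its distance from $Y$. If all clusters have the same composition,
the weighted ratios equal the $4\pi$ ratios for any flow. Any difference between
the two is therefore chemical in origin.

Two further consequences are useful in fits. First, the theorem applies to the
decay of any unpolarised particle. Strong and weak feed-down are then given by
the branching ratios alone, as in full phase space. Second, the sum
$\sum_iS_iN_i^h$, taken before weak decays, equals $\sum_c h_Y(u_c)S_c$. It
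measures the local net strangeness and vanishes exactly if the clusters are
neutral. This is not so for an ordinary cut, where neutrality had to be imposed
by hand \cite{src}.

A single cluster at rest shows how large the removed bias can be. Its rapidity
density at $y=0$ is $N_i\langle1/\beta\rangle_i/2$, where $\beta$ is the particle
speed. For Boltzmann statistics and $z=m/T$ one has
$\langle1/\beta\rangle=(z^2+2z+2)\rme^{-z}/[z^2K_2(z)]$. At $T=150$ MeV this is
1.12 for the pion and 2.15 for the $\phi$, so the primary $\phi/\pi$ ratio is
overestimated by a factor 1.9. The weighted yield is $N_i/2$ for both.

One may ask whether a narrower exact window exists, perhaps with a different
weight for each species and for thermal spectra only. For a function $w$ of the
four-velocity, the response of a Boltzmann cluster is
\begin{equation}\label{R}
R_w(u,z)=\frac{\int_0^\infty\rmd\chi\,\sinh^2\!\chi\,\cosh\chi\;
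\rme^{-z\cosh\chi}\,M_\chi w(u)}
{\int_0^\infty\rmd\chi\,\sinh^2\!\chi\,\cosh\chi\;\rme^{-z\cosh\chi}},
\end{equation}
where $M_\chi w(u)$ is the average of $w$ over the sphere $u\cdot v=\cosh\chi$.
A weighted ratio is unbiased for every flow if and only if the two responses
agree at every $u$.

\begin{theorem}
Let $0<m_1<m_2$, and let $w_1,w_2\ge0$ be measurable and bounded by a constant
times a power of $v^0$. Suppose that $R_{w_1}(u,m_1/T)=R_{w_2}(u,m_2/T)$ for all
$u$ and all $T$ in some open interval. Then, almost everywhere,
\begin{equation}\label{poisson}
w_1(v)=w_2(v)=w(v)\equiv\int\frac{\rmd\nu({\bf n})}{(v^0-{\bf v}\cdot{\bf n})^2}
\end{equation}
for a finite measure $\nu\ge0$ on the unit sphere. In particular $w$ vanishes
nowhere unless it vanishes identically. If $w$ is symmetric about the beam axis
and has unit area in $y$, then $w=\int\rmd P(Y)\,h_Y$ for a probability measure
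$P$. At each $x$ its variance in $y$ is at least that of $h$, with equality only
if $w$ is one of the $h_Y$.
\end{theorem}

\noindent{\it Proof.} Both integrals in (\ref{R}) are Laplace transforms in
$\cosh\chi$, convergent for all $z>0$. The responses are therefore analytic in
$T$, and they agree for all $T>0$. As $z\to\infty$ the normalised thermal kernel
concentrates at $\chi=0$, and the growth bound makes its tail negligible. So
$R_{w_i}(\cdot,z)\to w_i$ in $L^1$ on compact sets, and $w_1=w_2\equiv w$ almost
everywhere.

With $\kappa=m_2/m_1>1$ the hypothesis now reads $R_w(u,z)=R_w(u,\kappa z)$.
Iterating, $R_w(\cdot,z)=R_w(\cdot,\kappa^nz)\to w$. Since $R_w$ is continuous in
$u$, we may take $w$ continuous, and then $R_w(u,z)=w(u)$ for all $u$ and $z$.
Uniqueness of the Laplace transform gives $M_\chi w(u)=w(u)$ for all $\chi$.

We now use two classical facts about three-dimensional hyperbolic space
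\cite{helgason,stoll}. A continuous function equal to all its spherical means is
harmonic. A non-negative harmonic function has the representation
(\ref{poisson}), with a unique $\nu$. This proves the first claim.

If $w$ is axially symmetric, so is $\nu$, by uniqueness. By (\ref{ring}), the
circle $n_z=\tanh Y$ contributes a positive multiple of $h_Y$. The two poles
contribute multiples of $\rme^{\pm2y}/x^2$, which are excluded by the finite
area. Thus $w=\int\rmd P\,h_Y$, and $P$ has unit mass by (\ref{G}). At fixed $x$
this is a convolution in $y$, so the variances of $h$ and $P$ add. \hfill$\Box$
\medskip

No cut in rapidity or transverse momentum can therefore be unbiased for all
flows, and (\ref{h}) has the best resolution available. For $x=1$ the window is
$1/(2\cosh^2y)$, with standard deviation $\pi/\sqrt{12}=0.91$. By (\ref{G}) it
narrows as $x$ grows. From now on $Y=0$, and ``central region'' means the
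clusters weighted by $h_0$.

Weighted yields are best obtained from double-differential spectra, but they can
be bracketed with less information. Suppose that the spectrum factorises in $y$
and $x$, with $\rmd N/\rmd y=F_0f(y)$, where $f$ is even and falls monotonically
from 1 to 0. Then $N^h=F_0\langle A(x)\rangle$, averaged over the transverse
spectrum, with
\begin{equation}\label{A}
A(x)=\int\rmd y\,h(y,x)f(y)=\int_0^\infty\rmd t\;G(x\sinh t)\,[-f'(t)].
\end{equation}
For $s>0$, $G(xs)=s/\sqrt{x^{-2}+s^2}$ is increasing and concave in $x$, and
convex in $x^{-2}$. The same holds for $A$, so Jensen's inequality gives
\begin{equation}\label{bracket}
F_0\,A\big(\langle x^{-2}\rangle^{-1/2}\big)\le N^h\le
F_0\,A\big(\langle x\rangle\big).
\end{equation}

\section{Analysis and results for SPS}

We seek upper limits on the central strangeness content. We therefore use the
lower limit in (\ref{bracket}) for pions and the upper one for kaons and $\phi$.
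Factorisation is assumed throughout; NA49 has checked it for the $\phi$ at
158 $A$ GeV \cite{na49phi}.

For $\rmd N/\rmd m_T\propto m_T\,\rme^{-m_T/T^*}$ and $z=m/T^*$,
\begin{equation}
\langle x\rangle=1+\frac1z+\frac1{z(1+z)},\qquad
\langle x^{-2}\rangle=\frac{z^2\rme^{z}E_1(z)}{1+z},
\end{equation}
where $E_1$ is the exponential integral. The measured pion slopes of 169--180 MeV
\cite{na49pik} give $\langle x^{-2}\rangle^{-1/2}=2.0$. The kaon slopes are at
most 232 MeV, which gives $\langle x\rangle\le1.62$.

The rapidity spectra in central collisions are published \cite{na49pik} in the
form $C\sum_\pm\exp[-(y\pm y_0)^2/2\sigma^2]$. In every case $y_0<\sigma$, so $f$
is monotonic. We evaluate $1-A$ by the trapezoidal rule with step $1/2$:
\begin{equation}\label{quad}
A(x)\simeq1-\sum_{l\ge1}h(l/2,x)\,[1-f(l/2)].
\end{equation}
For $x=2$ the first five coefficients are 0.374, 0.093, 0.028, 0.010 and 0.003,
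and the rest add up to 0.002. For $x=1.62$ they are 0.408, 0.126, 0.041, 0.014
and 0.005, with a remainder of 0.003. The results are in table~\ref{tab1}. Taking
$x=1.8$ for pions, to allow for an excess at low $p_T$, would lower their
weighted yields by about 1\%.

\begin{table}
\caption{\label{tab1}Weighted yields in central Pb--Pb collisions. The parameters
$C$, $\sigma$, $y_0$ and the $4\pi$ yields are from ref.~\cite{na49pik}. The
yields have systematic errors of about 5\%.}
\begin{center}
\begin{tabular}{@{}ll|lll|llr|r}
\br
$A$ GeV & & $C$ & $\sigma$ & $y_0$ & $F_0$ & $A(x)$ & $N^h$ & $4\pi$\\
\mr
40 & $\pi^-$ & 74.0 & 0.872 & 0.666 & 110.6 & 0.921 & $\ge101.8$ & 322\\
   & K$^+$   & 16.2 & 0.725 & 0.694 & 20.49 & 0.915 & $\le18.74$ & 59.1\\
   & K$^-$   & 6.03 & 0.635 & 0.569 & 8.07  & 0.870 & $\le7.02$  & 19.2\\
\mr
80 & $\pi^-$ & 97.0 & 0.974 & 0.756 & 143.5 & 0.936 & $\ge134.4$ & 474\\
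   & K$^+$   & 19.3 & 0.792 & 0.742 & 24.89 & 0.923 & $\le22.96$ & 76.9\\
   & K$^-$   & 9.16 & 0.705 & 0.668 & 11.69 & 0.907 & $\le10.60$ & 32.4\\
\mr
158 & $\pi^-$ & 107.6 & 1.18 & 0.72  & 178.6 & 0.938 & $\ge167.6$ & 639\\
    & K$^+$   & 23.4  & 0.88 & 0.839 & 29.71 & 0.941 & $\le27.97$ & 103.0\\
    & K$^-$   & 12.8  & 0.81 & 0.727 & 17.11 & 0.915 & $\le15.66$ & 51.9\\
\br
\end{tabular}
\end{center}
\end{table}

For the $\phi$ we use the measured rapidity bins \cite{na49phi} directly, with
weights from (\ref{G}). At 158 $A$ GeV the measured $p_T$ spectrum gives
$\langle x\rangle=1.32$ below 2 GeV and less than 1.4 with its exponential tail,
so we take $x=1.4$. The unmeasured region carries under 3\% of the weight, and we
bound the density there by that of the last bin. Table~\ref{tab2} then gives
$\phi^h\le2.23\pm0.06$ (stat). The same procedure gives $\phi^h\le1.27\pm0.06$ at
80 $A$ GeV. At 40 $A$ GeV the central bins are not measured.

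\begin{table}
\caption{\label{tab2}The $\phi$ rapidity density at 158 $A$ GeV \cite{na49phi} in
bins of width 0.2, labelled by their lower edge, and the weights for $x=1.4$. The
last weight covers all $|y|>1.6$.}
\begin{center}\small
\begin{tabular}{@{}l|lllllllll}
\br
$|y|$ & 0 & 0.2 & 0.4 & 0.6 & 0.8 & 1.0 & 1.2 & 1.4 & 1.6\\
\mr
$\rmd N/\rmd y$ & 2.557 & 2.386 & 2.229 & 2.202 & 1.974 & 1.816 & 1.636 & 1.528 & 1.125\\
weight & 0.271 & 0.227 & 0.167 & 0.114 & 0.075 & 0.049 & 0.032 & 0.021 & 0.042\\
\br
\end{tabular}
\end{center}
\end{table}

Write ${\rm K}=\sqrt{{\rm K}^+{\rm K}^-}$ and $\pi=(\pi^++\pi^-)/2$. As in
ref.~\cite{na49pik}, we take $\pi^+/\pi^-=0.91$, 0.94 and 0.97 at the three
energies. The central ${\rm K}/\pi$ ratio then exceeds the $4\pi$ one by factors
of at most 1.08, 1.10 and 1.09. For $\phi/\pi$, with $4\pi$ yields of 4.04 and
8.46 \cite{na49phi}, the factors are at most 1.10 at 80 $A$ GeV and 1.01 at
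158 $A$ GeV. These are central values, subject to the errors on the yields. They
involve no chemical model, and they show that the central matter is at most
slightly richer in strange mesons than the system as a whole.

To obtain $\gamma_S$, let the clusters have a common chemical freeze-out
temperature and arbitrary volumes $V_c$, charges ${\bf Q}_c$ and saturation
factors $\gamma_c$. Put $V^h=\sum_cV_ch_0(u_c)$, and let $\langle\cdot\rangle_h$
be the average with weights $V_ch_0(u_c)/V^h$. In the Boltzmann limit, a hadron
$j$ with charges ${\bf q}_j$ and $s_j$ strange valence quarks has the canonical
primary yield
\begin{equation}
N_{j,c}=V_c\,n_j\,\gamma_c^{s_j}\,
\frac{Z_c({\bf Q}_c-{\bf q}_j)}{Z_c({\bf Q}_c)},
\end{equation}
where $n_j$ is the equilibrium density at zero chemical potentials. For the
$\phi$ the last factor is 1, a fact used for $4\pi$ yields in ref.~\cite{bgkms},
and feed-down is negligible. Theorem~1 then gives
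\begin{equation}\label{phi}
\phi^h=n_\phi V^h\langle\gamma_S^2\rangle_h .
\end{equation}
No sorting of cluster charges in rapidity can alter this relation.

A similar statement holds for kaons if the clusters are grand-canonical, with
arbitrary chemical potentials $\mu_c$. Let $B_j$ be the mean number of K$^+$
descending from hadron $j$. By charge conjugation, the weighted K$^\pm$ yields
are $\sum_{c,j}V_ch_0(u_c)B_jn_j\gamma_c^{s_j}\rme^{\pm\mu_c\cdot{\bf q}_j/T}$.
The Cauchy--Schwarz inequality gives
\begin{equation}\label{kaon}
{\rm K}^h\ge V^h\Big\langle\sum_jB_jn_j\gamma_S^{s_j}\Big\rangle_h
\simeq n_{\rm K}V^h\langle\gamma_S\rangle_h ,\qquad n_{\rm K}=\sum_jB_jn_j .
\end{equation}
Sorting the charges can thus only raise the kaon estimate, and an upper limit
survives it. The last step in (\ref{kaon}) treats all kaon parents as singly
strange mesons, and so does our reading of $n_{\rm K}$ from fitted yields below.
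We therefore use kaons only as a cross-check.

The volume is fixed by the pions. We \emph{assume} that $\pi^h\le n_\pi V^h$,
where $n_\pi$ is the final pion density at $\gamma_S=1$ and at the $T$ and
$\mu_B$ of the global fit. This is expected, because both a lower central baryon
density and $\gamma_S<1$ reduce the feed-down to pions. Then
\begin{equation}\label{limits}
\langle\gamma_S^2\rangle_h\le\frac{\phi^h/\pi^h}{n_\phi/n_\pi},\qquad
\langle\gamma_S\rangle_h\le\frac{{\rm K}^h/\pi^h}{n_{\rm K}/n_\pi}.
\end{equation}

At 158 $A$ GeV the numerators are at most 0.0135 and 0.127. For the denominators
we use the fit to the updated NA49 data in ref.~\cite{fit12}. It has
$T=150.5$ MeV and $\gamma_0=0.915$, and its fitted yields are $\pi=544$,
K$^+=105$, K$^-=60.5$ and $\phi=8.27$. On going to $\gamma_S=1$, the $\phi$ and K
yields grow by $\gamma_0^{-2}$ and $\gamma_0^{-1}$. The pion yield grows by at
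most $\gamma_0^{-\bar s}$, where $\bar s$ bounds
$\partial\ln\pi/\partial\ln\gamma_S$, the mean number of strange valence quarks
in the primary ancestor of a pion. We take $\bar s=0.3$, which gives
$n_\phi/n_\pi\ge0.0177$ and $n_{\rm K}/n_\pi\ge0.156$. With total errors of 6\% on
the $\phi$ and 5\% on kaons and on pions,
\begin{equation}\label{result}
\langle\gamma_S^2\rangle_h\le0.76\pm0.06\quad(\phi),\qquad
\langle\gamma_S\rangle_h\le0.81\pm0.06\quad({\rm K}).
\end{equation}
Each limit lies about three experimental standard deviations below 1; the pion
error is common to both. The extreme choice $\bar s=1$ would raise them by only
6\%.

The warmer fits underlying ref.~\cite{src} lead to the same conclusion. Analysis
A of ref.~\cite{becah2}, at $T=159.5$ MeV, turns the two limits into 0.69 and
0.82. Analysis B, at 156 MeV, gives 0.84 for kaons.\footnote{We do not use the
$\phi$ yield tabulated for analysis B, 5.85, which would give a limit near 1. The
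parameters quoted for that analysis imply a yield of 7.8.} So the $\phi$ limit
changes by about 1\% per MeV, while the kaon limit hardly depends on $T$. At
40 $A$ GeV, the fitted yields of ref.~\cite{src} give $n_{\rm K}/n_\pi\ge0.131$,
against ${\rm K}^h/\pi^h\le0.118$. The resulting limit,
$\langle\gamma_S\rangle_h\le0.90\pm0.06$, does not exclude local equilibrium at
that energy.

\section{Analysis and results at RHIC}

BRAHMS has measured pions and kaons up to $y\simeq3.5$ in central Au--Au
collisions at $\sqrt{s_{NN}}=200$ GeV \cite{brahms}. The rapidity spectra are
compatible with Gaussians, with widths 2.25 for $\pi^+$ and 2.29 for $\pi^-$. The
ratios K$^+/\pi^+$ and K$^-/\pi^-$ are 0.162 and 0.154 near mid-rapidity, and
0.173 and 0.143 in full phase space. For Gaussians this implies kaon widths of
2.40 and 2.13. The mean kaon transverse momentum, 0.71 GeV, corresponds to
$T^*\simeq0.31$ GeV and $\langle x^{-2}\rangle^{-1/2}\simeq1.54$. The value for
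pions is larger.

For $x\ge1.5$ and a Gaussian width of at least 2.1, equation (\ref{quad}) gives
$0.95\le A\le1$. Each weighted yield thus lies within 5\% below the mid-rapidity
density, whatever flow has produced the spectra. The central ratio is therefore
\begin{equation}
{\rm K}^h/\pi^h=0.158\,(1\pm0.05),
\end{equation}
where the range is the kinematic bound. The full phase space value is 0.157. The
experimental systematic errors are 8--10\%.

The closeness of the two measured ratios is already visible in the BRAHMS data,
and the use of mid-rapidity densities at this energy was advocated in
ref.~\cite{bm08}. What is added here is a bound on their bias that follows from
the measured spectra alone. At about the 10\% level, kaons give no sign that
$\gamma_S$ at top RHIC energy is lower in full phase space than in the central
region.

\section{Discussion and conclusions}

The only physical input of Theorem~1 is isotropy in the cluster rest frame, which
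is part of the cluster picture of ref.~\cite{src}. If elastic collisions continue
after chemical freeze-out, the clusters are to be taken at the last scattering,
with the composition they have inherited.

In the Cooper--Frye prescription \cite{cf}, isotropy fails when the normal to the
freeze-out surface is not parallel to the flow. The resulting correction can be
given exactly. The rest frame spectrum acquires a factor
$1+\tanh\chi\;{\bf t}\cdot{\bf e}$, where the tilt ${\bf t}$ satisfies
$|{\bf t}|<1$ for a time-like normal. In addition to (\ref{mv}) we need
\begin{equation}
\frac{\tanh\chi}2\int_{-1}^1\frac{\xi\,\rmd\xi}{(\cosh\chi-\xi\sinh\chi)^2}
=1-\frac{2\chi}{\sinh2\chi}.
\end{equation}
The gradient of $(k\cdot u)^{-2}$ with respect to a boost of the cluster is
$2{\bf n}(k\cdot u)^{-2}$. The response of species $i$ therefore becomes
\begin{equation}
h_Y(u)+b_i\,{\bf t}\cdot\nabla h_Y(u),\qquad
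b_i=\frac12\left\langle1-\frac{2\chi}{\sinh2\chi}\right\rangle_i ,
\end{equation}
with $|\nabla h_Y|\le2h_Y$ and $0\le b_i<1/2$. For heavy hadrons
$b_i\simeq T/m_i$, and decay products inherit the value of their parent. The
responses of two species differ by at most $2|b_i-b_j|\,|{\bf t}|\,h_Y$. Neither
this term nor viscous anisotropies are included in the numbers above.

The limits (\ref{result}) rest on more assumptions than the theorems do. They use
factorised spectra, a central temperature not far below that of the global fit,
and the pions as a measure of the volume. The last point matters: the global fit
of ref.~\cite{fit12}, which finds $\gamma_S=0.915\pm0.063$, falls 14\% short of
the measured pions. Stated without that assumption, the $\phi$ result says that
local equilibrium would need a central pion density about 30\% or more above that
of the reference hadron gas. The limits also refer to an average over the window.
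They allow an equilibrated core accompanied by a strangeness-poor corona
\cite{bgkms}, provided that the core fills no more than about three quarters of
the central volume.

In summary, full phase space yields are not the only ones that are free of
kinematic bias. There is a family of local yields with the same property, and
Theorem~2 describes it completely. This settles, within the cluster model, how a
limited window can be used soundly. Under the stated assumptions, the
undersaturation found globally in ref.~\cite{src} also holds in the central region
at top SPS energy. A complete local fit, including baryons, requires only that the
measured spectra be integrated with the weight (\ref{h}); existing statistical
model programs can then be applied unchanged.

\end{document}
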